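\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Xc}{\mathbb{X}}
\newcommand{\Yc}{\mathbb{Y}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Haus}{\mathsf{Haus}}

\begin{document}

\title[Monotone-light factorisation systems and localisations]{Monotone-light factorisation systems, \\ torsion theories and localisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A torsion theory $(\Yc,\Xc)$ in a normal category $\Cc$ gives a reflective factorisation system $(\Ef,\Mf)$, and hence a pair $(\Ef',\Mf^*)$ obtained by stabilising $\Ef$ and localising $\Mf$. T.~Everaert and M.~Gran proved that this pair is a factorisation system if $\Xc$ covers $\Cc$ and a normality condition $(N)$ holds. We give necessary and sufficient conditions. When $\Cc$ is exact, $(\Ef',\Mf^*)$ is a factorisation system if and only if the regular quotients of torsion-free objects form a localisation of $\Cc$. When $\Cc$ is a Mal'tsev category, it is one if and only if every object is covered by an ``almost torsion-free'' object. In any normal category, both $(N)$ and the assumption on projectives can be removed from the theorem of Everaert and Gran. For modules over a ring $R$, the criterion says that $R$ modulo its torsion ideal is flat. We also answer a question of Everaert and Gran by constructing the monotone-light factorisation system for Hausdorff algebras over any semi-abelian theory.

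\smallskip
\noindent{\bf Keywords}: monotone-light factorisation, torsion theory, localisation, normal category, effective descent morphism, topological semi-abelian algebra.

\smallskip
\noindent Math. Subj. Class.: 18E40, 18A32, 18E35, 18E13, 16S90, 22A30.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Cc$ be a finitely complete category and $I\colon\Cc\to\Xc$ a semi-left-exact reflection onto a full subcategory, with unit $\eta$. By \cite{CHK}, $\Cc$ has a factorisation system $(\Ef,\Mf)$ in which $\Ef$ consists of the morphisms inverted by $I$, and $\Mf$ of the \emph{trivial coverings}, that is, the morphisms whose naturality square for $\eta$ is a pullback. A morphism $f\colon A\to B$ factorises as
\begin{equation}\label{reflective}
A\xrightarrow{\ (\eta_A,f)\ } I(A)\times_{I(B)}B\longrightarrow B .
\end{equation}
Write $\Ef'$ for the class of morphisms all of whose pullbacks are in $\Ef$. Write $\Mf^*$ for the class of \emph{coverings}: the morphisms $f$ such that $p^*(f)\in\Mf$ for some effective descent morphism $p$, which is then said to \emph{split} $f$. If $(\Ef',\Mf^*)$ is a factorisation system it is called \emph{monotone-light}, after the classical example in compact Hausdorff spaces.

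Carboni, Janelidze, Kelly and Par\'e \cite{CJKP} showed that this happens exactly when every morphism has a pullback, along an effective descent morphism, whose $\Ef$-part lies in $\Ef'$. This is a condition on all the morphisms of $\Cc$, and it leaves open which reflections satisfy it. They verified it for hereditary torsion theories in abelian categories for which every object is a quotient of a torsion-free one. Everaert and Gran \cite[Theorem 1.6]{EG} extended this to a torsion theory $(\Yc,\Xc)$ in a normal category under two hypotheses. The first is that $\Xc$ \emph{covers} $\Cc$: each object is the codomain of an effective descent morphism with domain in $\Xc$. The second is
\begin{itemize}
\item[$(N)$] the torsion part of a normal subobject of an object $A$ is normal in $A$.
\end{itemize}
The theorem is applied in this form to preordered groups in \cite{GM}. For protoadditive reflectors, a monotone-light factorisation of effective descent morphisms is obtained in \cite{EGinf}, again under $(N)$. More recent work carries the link between torsion theories and factorisation systems over to non-pointed categories \cite{CM1,CM2,MM}, or attaches other factorisation systems to a radical \cite{Zan}. The covering hypothesis is not necessary, as the case $\Xc=\{0\}$ shows \cite[Remark 1.7]{EG}, and we know of no earlier description of the torsion theories for which $(\Ef',\Mf^*)$ is a factorisation system.

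The aim of this article is to give such a description for every normal category that is exact or Mal'tsev. This includes all homological categories, all normal varieties, and all the categories in the examples of \cite{EG}. In the exact case the answer is the following (Theorem \ref{main}):
\begin{quote}
\emph{$(\Ef',\Mf^*)$ is a factorisation system if and only if the regular quotients of the objects of $\Xc$ form a localisation of $\Cc$.}
\end{quote}
Here a \emph{localisation} is a full reflective subcategory whose reflector preserves finite limits. The theorem of \cite{EG} concerns the largest localisation, $\Cc$ itself, and the case $\Xc=\{0\}$ the smallest. Without exactness, the criterion is the existence of covers by what we call almost torsion-free objects. Its sufficiency rests on the method of stabilising objects of \cite{CJKP}. Its necessity comes from factorising the diagonals $B\to B\times B$, which produces a canonical equivalence relation on each object.

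In an arbitrary normal category the criterion remains sufficient, and $(N)$ turns out to be a consequence of the conclusion. This gives a sharp form of the theorem of \cite{EG} (Corollary \ref{sharp}). We then work out the criterion for modules and for several varieties, and we settle the question on Hausdorff semi-abelian algebras raised in \cite[Section 2.3]{EG}. Two final examples show that the hypotheses on $\Cc$ in Theorem \ref{main} cannot be omitted.

\section{Main Results}

Throughout this section $\Cc$ is a \emph{normal} category \cite{ZJ}: a pointed regular category in which every regular epimorphism is a cokernel. In particular, a morphism with zero kernel is a monomorphism. We write $\Eq(f)$ for the kernel pair of $f$. Recall that $\Cc$ is \emph{exact} if every equivalence relation is a kernel pair. It is a \emph{Mal'tsev} category if every relation $S$ is difunctional: $xSy$, $x'Sy$ and $x'Sy'$ imply $xSy'$ \cite{CLP}. Homological categories are normal and Mal'tsev, and semi-abelian categories are moreover exact \cite{BB}.

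We use the following facts on descent \cite{JST,JT2}. Effective descent morphisms are regular epimorphisms, and the converse holds if $\Cc$ is exact. They are stable under pullback and composition, and $p$ is effective for descent whenever some composite $p\circ q$ is.

We fix a torsion theory $(\Yc,\Xc)$ in $\Cc$. Thus $\Yc$ and $\Xc$ are full replete subcategories, all morphisms from objects of $\Yc$ to objects of $\Xc$ are zero, and every object $A$ fits in a short exact sequence
\[
0\longrightarrow T(A)\xrightarrow{\ t_A\ }A\xrightarrow{\ \eta_A\ }I(A)\longrightarrow 0
\]
with $T(A)\in\Yc$ and $I(A)\in\Xc$. The subcategory $\Xc$ is closed under subobjects, finite limits and extensions \cite{JT}, and the reflector $I$ is semi-left-exact \cite[Theorem 1.6]{EGinf}. As in \cite{EG}, $\overline{\Ef}$ denotes the class of normal epimorphisms with kernel in $\Yc$, and $\overline{\Mf}$ the class of morphisms with kernel in $\Xc$. One has $\overline{\Ef}\subseteq\Ef'$ \cite[Lemma 1.5]{EG}, so that every unit $\eta_A$ is in $\Ef'$.

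The classes $\Ef'$ and $\Mf^*$ are pullback-stable. Since $\Ef$ has the two-out-of-three property, $\Ef'$ is closed under composition, and $g\in\Ef'$ whenever $f$ and $g\circ f$ are in $\Ef'$. In particular $f\times g\in\Ef'$ if $f,g\in\Ef'$. Every morphism in $\Ef'$ is orthogonal to every morphism in $\Mf^*$ \cite[Proposition 6.7]{CJKP}. Hence $(\Ef',\Mf^*)$-factorisations are unique up to isomorphism, and $(\Ef',\Mf^*)$ is a factorisation system as soon as they exist for all morphisms.

\begin{definition}
An object $B$ is \emph{locally torsion-free} if there is an effective descent morphism $X\to B$ with $X\in\Xc$. We write $\Xc^*$ for the full subcategory of these objects.

An object $E$ is \emph{almost torsion-free} if the diagonal $E\to\Eq(\eta_E)$ is in $\Ef'$. Equivalently, the equaliser of any two morphisms $u,v\colon C\to E$ with $\eta_E\circ u=\eta_E\circ v$ is in $\Ef$.
\end{definition}

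The subcategory $\Xc^*$ contains $\Xc$ and is closed under subobjects and finite products, and $\Xc$ covers $\Cc$ precisely when $\Xc^*=\Cc$. Torsion-free objects are almost torsion-free. The first two parts of the next lemma are contained in the proof of \cite[Theorem 1.6]{EG}.

\begin{lemma}\label{basic}
Let $f\colon A\to B$ be a morphism.
\begin{enumerate}
\item If $f\in\Mf^*$, then $f\in\overline{\Mf}$.
\item If $f\in\overline{\Mf}$ and $B\in\Xc^*$, then $f\in\Mf^*$.
\item If $f\in\Ef'$ and $B\in\Xc^*$, then $f\in\overline{\Ef}$.
\item If $p\colon E\to B$ splits $f$, then $p\circ t_E$ factors through $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p$ splits $f$, then $\Ker(f)\cong\Ker(p^*(f))\cong\Ker(I(p^*(f)))$, which is in $\Xc$.

(2) Let $X\to B$ be an effective descent morphism with $X\in\Xc$. Then $X\times_BA$ is an extension of a subobject of $X$ by $\Ker(f)$. So it lies in $\Xc$, and $X\times_BA\to X$ is in $\Mf$.

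(3) The image of $f$ is a monomorphism which is in $\Mf^*$ by (2). By orthogonality it has a section, so $f$ is a regular epimorphism. The pullback $\Ker(f)\to 0$ of $f$ is in $\Ef$, so $\Ker(f)\in\Yc$.

(4) The morphism $p^*(f)$ is the pullback of $I(p^*(f))$ along $\eta_E$, and $\eta_E\circ t_E=0$. Hence $t_E$ factors through $p^*(f)$.
\end{proof}

The next proposition is one half of the criterion in \cite[Section 6]{CJKP}. We include a proof for completeness.

\begin{proposition}\label{descent}
Suppose that for each $f\colon A\to B$ there is an effective descent morphism $p\colon E\to B$ such that $p^*(f)=m\circ e$ with $e\in\Ef'$ and $m\in\Mf$. Then $(\Ef',\Mf^*)$ is a factorisation system.
\end{proposition}

\begin{proof}
Let $D$ be the domain of $m$, and let $p_1,p_2\colon E\times_BE\to E$ be the projections. Every pullback of $m\circ e$ is an $(\Ef,\Mf)$-factorisation. So the canonical isomorphism $p_1^*p^*(A)\cong p_2^*p^*(A)$ extends uniquely to an isomorphism $p_1^*(D)\cong p_2^*(D)$. By uniqueness of factorisations over $E$ and over $E\times_BE\times_BE$, this is a descent datum. Consequently $f=m'\circ e'$ with $p^*(m')=m$ and $p^*(e')=e$, and in particular $m'\in\Mf^*$.

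It remains to show that a morphism $g\colon U\to V$ is in $\Ef'$ if $q^*(g)\in\Ef'$ for some regular epimorphism $q\colon W\to V$. The hypothesis is pullback-stable, so it suffices to show that $g\in\Ef$, that is, that every $u\colon U\to X$ with $X\in\Xc$ extends uniquely along $g$. The composite $W\times_VU\to U\to X$ extends uniquely along $q^*(g)$ to a morphism $w\colon W\to X$. The two induced morphisms $\Eq(q)\to X$ agree after composition with the pullback of $g$ to $\Eq(q)$. That pullback is in $\Ef$, so they are equal, and $w=v\circ q$ for some $v$. As $W\times_VU\to U$ is an epimorphism, $v\circ g=u$. Finally $v$ is unique, because $w$ is unique and $q$ is an epimorphism.
\end{proof}

\begin{lemma}\label{stabilising}
If $E$ is almost torsion-free, then the $\Ef$-part of every morphism $f\colon A\to E$ is in $\Ef'$.
\end{lemma}

\begin{proof}
By \eqref{reflective}, the $\Ef$-part of $f$ is the composite
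\[
A\xrightarrow{\ (1,f)\ }A\times_{I(E)}E\xrightarrow{\ \eta_A\times 1\ }I(A)\times_{I(E)}E .
\]
The first morphism is a pullback of the diagonal $E\to\Eq(\eta_E)$, and the second is a pullback of $\eta_A$. Both are therefore in $\Ef'$.
\end{proof}

We now turn to necessity. Suppose that the diagonal $\Delta_B$ of an object $B$ has a factorisation
\begin{equation}\label{diagonal}
B\xrightarrow{\ e_B\ }R_B\xrightarrow{\ r_B\ }B\times B,\qquad e_B\in\Ef',\quad r_B\in\Mf^* .
\end{equation}

\begin{lemma}\label{relation}
The morphism $r_B=(r_1,r_2)$ is an equivalence relation on $B$.
\end{lemma}

\begin{proof}
Pulling \eqref{diagonal} back along $0\to B\times B$ shows that $0\to\Ker(r_B)$ is in $\Ef$. Since $\Ker(r_B)\in\Xc$ by Lemma \ref{basic}(1), this kernel is zero. So $r_B$ is a monomorphism, and hence a reflexive relation. Orthogonality of $e_B$ and $r_B$, applied to the equality $(r_2,r_1)\circ e_B=r_B\circ e_B$, gives symmetry.

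Let $R_B\times_BR_B$ be the pullback of $r_2$ and $r_1$, with projections $\pi_1,\pi_2$. The morphism $(e_B,e_B)\colon B\to R_B\times_BR_B$ is the composite of $e_B$ with the pullback of $e_B$ along $\pi_2$, so it is in $\Ef'$. Orthogonality, applied to $(r_1\circ\pi_1,r_2\circ\pi_2)\circ(e_B,e_B)=r_B\circ e_B$, gives transitivity.
\end{proof}

\begin{proposition}\label{cover}
Let $\Cc$ be exact or Mal'tsev. If $\Delta_B$ has a factorisation \eqref{diagonal}, then there is an effective descent morphism to $B$ with almost torsion-free domain.
\end{proposition}

\begin{proof}
We first find an effective descent morphism $p\colon E\to B$ with the following property:
\begin{itemize}
\item[$(*)$] if $x,y\colon Z\to E$ satisfy $\eta_E\circ x=\eta_E\circ y$, then $(p\circ x,p\circ y)$ factors through $r_B$.
\end{itemize}

Assume that $\Cc$ is exact. By Lemma \ref{relation}, $R_B=\Eq(\lambda_B)$ for a regular epimorphism $\lambda_B\colon B\to L(B)$. The kernel of $\lambda_B$ is the pullback of $r_B$ along $(1,0)\colon B\to B\times B$, so it is a covering. Let $p\colon E\to B$ split it. By Lemma \ref{basic}(4) we have $\lambda_B\circ p\circ t_E=0$. Hence $\lambda_B\circ p$ factors through $\eta_E$, and $(*)$ follows.

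Assume instead that $\Cc$ is a Mal'tsev category. Let $q=(q_1,q_2)\colon D\to B\times B$ split $r_B$. Then $q^*(r_B)$ is a pullback along $\eta_D$, and so:
\begin{itemize}
\item[$(**)$] if $\eta_D\circ d=\eta_D\circ d'$ and $q\circ d$ factors through $r_B$, then $q\circ d'$ factors through $r_B$.
\end{itemize}
Let $p\colon E\to B$ be the pullback of $q$ along $(1,0)$, and $j\colon E\to D$ the other projection, so that $q\circ j=(p,0)$. Let $S$ be the relation on $B\times B$ given by the regular image of
\[
\Eq(\eta_D)\to(B\times B)\times(B\times B),\qquad (d,d')\mapsto\big((q_1d,q_1d'),(q_2d,q_2d')\big).
\]
Since $q$ is a regular epimorphism and $\Eq(\eta_D)$ is reflexive, we have $(b,b)\,S\,(c,c)$ for all $b,c\colon Z\to B$. Take $x,y$ as in $(*)$, and put $b=p\circ y$ and $b'=p\circ x$. The pair $(j\circ y,j\circ x)$ factors through $\Eq(\eta_D)$, so that
\[
(b,b')\,S\,(0,0),\qquad (b,b)\,S\,(0,0),\qquad (b,b)\,S\,(b,b).
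\]
By difunctionality, $(b,b')\,S\,(b,b)$. After precomposing with a regular epimorphism, we therefore find $d,d'$ with $\eta_D\circ d=\eta_D\circ d'$, $q\circ d=(b,b)$ and $q\circ d'=(b',b)$. By $(**)$, $(b',b)$ factors through $r_B$ after this precomposition. As $r_B$ is a monomorphism, $(b',b)$ itself factors through $r_B$. This proves $(*)$.

In either case, factorise $(p,\eta_E)\colon E\to B\times I(E)$ as a regular epimorphism $c\colon E\to E_1$ followed by a monomorphism $(p_1,h)$. Since $p=p_1\circ c$, the morphism $p_1$ is effective for descent. Since $\eta_E=h\circ c$ and $c$ is an epimorphism, $h$ is a reflection of $E_1$ into $\Xc$.

Let $u,v\colon C\to E_1$ satisfy $h\circ u=h\circ v$. After precomposing with a regular epimorphism, $u$ and $v$ lift along $c$ to a pair as in $(*)$. Hence $(p_1\circ u,p_1\circ v)=r_B\circ w$ for some $w\colon C\to R_B$. Because $(p_1,h)$ is a monomorphism, the equaliser of $u$ and $v$ is the equaliser of $p_1\circ u$ and $p_1\circ v$. Because $r_B$ is a monomorphism, the latter is the pullback of $e_B$ along $w$, which is in $\Ef$. So $E_1$ is almost torsion-free.
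\end{proof}

We can now prove the characterisation.

\begin{theorem}\label{main}
Let $(\Yc,\Xc)$ be a torsion theory in a normal category $\Cc$, and consider the following conditions:
\begin{itemize}
\item[(a)] $\Xc^*$ is a localisation of $\Cc$;
\item[(b)] every object is the codomain of an effective descent morphism with almost torsion-free domain;
\item[(c)] $(\Ef',\Mf^*)$ is a factorisation system;
\item[(d)] every diagonal $B\to B\times B$ has an $(\Ef',\Mf^*)$-factorisation.
\end{itemize}
Then $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)$, and $(c)$ implies $(N)$. If $\Cc$ is a Mal'tsev category, then $(b)$, $(c)$ and $(d)$ are equivalent. If $\Cc$ is exact, then all four conditions are equivalent.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. Let $L$ be the reflector onto $\Xc^*$, with unit $\lambda$. As $\Xc\subseteq\Xc^*$, every morphism inverted by $L$ is inverted by $I$. Given $B$, choose an effective descent morphism $X\to L(B)$ with $X\in\Xc$, and put $E=B\times_{L(B)}X$. Then $E\to B$ is effective for descent. The projection $h\colon E\to X$ is a pullback of $\lambda_B$, so it is inverted by $L$ and is a reflection of $E$ into $\Xc$. If $h\circ u=h\circ v$, then $L(u)=L(v)$. So the equaliser of $u$ and $v$ is inverted by the left exact functor $L$, and hence by $I$.

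$(b)\Rightarrow(c)$ follows from Lemma \ref{stabilising} and Proposition \ref{descent}, and $(c)\Rightarrow(d)$ is trivial.

$(c)\Rightarrow(N)$. Let $K\to A$ be the kernel of $f\colon A\to B$, and write $f=m\circ e$ with $e\in\Ef'$ and $m\in\Mf^*$. Pulling back along $0\to B$ gives a morphism $e_0\colon K\to\Ker(m)$ in $\Ef$, whose codomain is in $\Xc$ by Lemma \ref{basic}(1). So $e_0$ is a reflection of $K$ into $\Xc$. Hence $T(K)=\Ker(e_0)=\Ker(e)$ is normal in $A$.

$(d)\Rightarrow(b)$, for $\Cc$ exact or Mal'tsev, is Proposition \ref{cover}.

$(d)\Rightarrow(a)$, for $\Cc$ exact. Let $\lambda_B\colon B\to L(B)$ be the quotient of $B$ by $R_B$. In the proof of Proposition \ref{cover} we found a regular epimorphism $\lambda_B\circ p$ factoring through $I(E)$, so $L(B)\in\Xc^*$. Pulling \eqref{diagonal} back along $(1,0)$ shows that $0\to\Ker(\lambda_B)$ is in $\Ef$. Hence $\lambda_B\in\overline{\Ef}\subseteq\Ef'$.

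If $Q\in\Xc^*$, then $\Delta_Q\in\Mf^*$ by Lemma \ref{basic}(2). For any $g\colon B\to Q$, orthogonality applied to $(g\times g)\circ r_B\circ e_B=\Delta_Q\circ g$ shows that $g$ coequalises $R_B$. So $g$ factors uniquely through $\lambda_B$. Thus $\Xc^*$ is reflective, with reflector $L$ and unit $\lambda$.

Clearly $L(0)=0$, so it remains to show that $L$ preserves any pullback $P=A\times_BC$. Put $Q=L(A)\times_{L(B)}L(C)$, an object of $\Xc^*$. The comparison morphism $h\colon P\to Q$ is the composite
\[
A\times_BC\longrightarrow A\times_{L(B)}C\longrightarrow L(A)\times_{L(B)}L(C)
\]
of a pullback of $e_B$ and a pullback of $\lambda_A\times\lambda_C$. So $h\in\Ef'$, and $h$ is a regular epimorphism by Lemma \ref{basic}(3).

The relation $\Eq(h)$ is the restriction of $R_A\times R_C$ to the subobject $P$ of $A\times C$. Hence the diagonal $P\to\Eq(h)$ is a pullback of $e_A\times e_C$, and lies in $\Ef'$. On the other hand $\Eq(h)\to P\times P$ is a pullback of $\Delta_Q$, and lies in $\Mf^*$. By uniqueness of factorisations, $\Eq(h)=R_P$. Therefore $h$ induces an isomorphism $L(P)\cong Q$.
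\end{proof}

The following corollary is \cite[Theorem 1.6]{EG} with both condition $(N)$ and the assumption on projectives removed, and with a further equivalent condition.

\begin{corollary}\label{sharp}
For any torsion theory in any normal category, the following conditions are equivalent:
\begin{enumerate}
\item $\Xc$ covers $\Cc$;
\item $\Mf^*=\overline{\Mf}$;
\item $\Ef'=\overline{\Ef}$, and $(\Ef',\Mf^*)$ is a factorisation system.
\end{enumerate}
Each of them implies $(N)$.
\end{corollary}

\begin{proof}
If $\Xc^*=\Cc$, then (2) and (3) hold by Lemma \ref{basic} and Theorem \ref{main}, and so does $(N)$.

Conversely, each of (2) and (3) implies that every morphism $0\to B$ is a covering. For (2) this is clear. For (3), the $\Ef'$-part of $0\to B$ is a normal epimorphism with domain $0$, hence an isomorphism. Let $p\colon E\to B$ split $0\to B$. By Lemma \ref{basic}(4), $p\circ t_E=0$, so $p=\overline{p}\circ\eta_E$ for some $\overline{p}\colon I(E)\to B$. Then $\overline{p}$ is effective for descent, and $B\in\Xc^*$.
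\end{proof}

When $\Xc$ does not cover $\Cc$, the two classes can still be described explicitly.

\begin{proposition}\label{classes}
Assume that $\Xc^*$ is a localisation, with reflector $L$ and unit $\lambda$, and let $f\colon A\to B$ be a morphism.
\begin{enumerate}
\item $f\in\Ef'$ if and only if $L(f)$ is a normal epimorphism with kernel in $\Yc$.
\item $f\in\Mf^*$ if and only if $\Ker(f)\in\Xc$ and the naturality square of $\lambda$ at $f$ is a pullback.
\end{enumerate}
\end{proposition}

\begin{proof}
The morphisms inverted by $L$ form a pullback-stable subclass of $\Ef$, so they lie in $\Ef'$.

(1) The morphism $f$ is the composite of $A\to L(A)\times_{L(B)}B$, which is inverted by $L$, with a pullback of $L(f)$. So $L(f)\in\overline{\Ef}$ implies $f\in\Ef'$. Conversely, if $f\in\Ef'$, then $\lambda_A$ and $L(f)\circ\lambda_A=\lambda_B\circ f$ are in $\Ef'$. Hence $L(f)\in\Ef'$, and Lemma \ref{basic}(3) applies.

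(2) A covering has its kernel in $\Xc$. It is also orthogonal to all morphisms inverted by $L$, so its naturality square is a pullback \cite{CHK}. Conversely, if the two conditions hold, then $\Ker(L(f))\cong\Ker(f)$ is in $\Xc$. So $L(f)$ is a covering by Lemma \ref{basic}(2), and so is its pullback $f$.
\end{proof}

\begin{remark}
Suppose only that (b) holds, and let $p\colon E\to B$ be as in (b). By Lemma \ref{stabilising} and uniqueness of factorisations, every covering of $E$ is trivial. So the single morphism $p$ splits all the coverings of $B$, although $E$ need not be projective.
\end{remark}

\section{Examples}

\subsection{Modules and sheaves}
Let $R$ be a ring with unit and $(\Yc,\Xc)$ a torsion theory, hereditary or not, in the category of left $R$-modules. Put $J=T(R)$, which is a two-sided ideal.

\begin{corollary}
The pair $(\Ef',\Mf^*)$ is a factorisation system if and only if $R/J$ is flat as a right $R$-module. In that case, $f\colon A\to B$ is in $\Ef'$ if and only if $A/JA\to B/JB$ is surjective with kernel in $\Yc$. It is in $\Mf^*$ if and only if $\Ker(f)\in\Xc$ and $JA\to JB$ is bijective.
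\end{corollary}

\begin{proof}
Every morphism from $R$ to an object of $\Xc$ vanishes on $J$, so the modules in $\Xc^*$ are annihilated by $J$. Conversely, a free $R/J$-module embeds in a power of $I(R)=R/J$, so it lies in $\Xc$. Thus $\Xc^*$ is the category of $R/J$-modules, with reflector $R/J\otimes_R-$. Now apply Theorem \ref{main} and Proposition \ref{classes}.
\end{proof}

The theorem of \cite{EG} treats the case $J=0$. Over a von Neumann regular ring, the corollary shows that every torsion theory induces a monotone-light factorisation system. Over a commutative noetherian ring, this happens exactly when $J$ is generated by an idempotent.

For an example of a geometric kind, let $i\colon Z\to W$ be the inclusion of a non-empty proper closed subspace, and $\Cc$ the category of sheaves of abelian groups on $W$. Let $\Xc$ consist of the sheaves whose stalks are torsion-free on $Z$ and zero elsewhere, and $\Yc$ of those whose stalks on $Z$ are torsion groups. Then $\Xc^*$ consists of the sheaves supported on $Z$, and its reflector $i_*i^*$ is exact. So $(\Ef',\Mf^*)$ is a factorisation system, although $\Xc$ does not cover $\Cc$ and $I$ is not left exact. The class $\Ef'$ consists of the morphisms that are surjective with torsion kernel on each stalk over $Z$. The coverings are the morphisms that have torsion-free kernel on each stalk over $Z$ and are bijective on the other stalks.

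The equality $\Ef'=\overline{\Ef}$ alone does not imply the conditions of Corollary \ref{sharp}. Take the category of linear maps $V\to W$ over a field $k$, with $\Yc$ the surjective maps and $\Xc$ the maps with $V=0$. Here $\Xc^*=\Xc$, and $I$ does not preserve the monomorphism from $S=(0\to k)$ to $P=(1_k\colon k\to k)$. So $(\Ef',\Mf^*)$ is not a factorisation system. Now let $f\in\Ef'$. Its kernel is in $\Yc$, so by cancellation its image $m$ is in $\Ef'$. None of the proper inclusions $0\to S$, $0\to P$, $S\to P$ is in $\Ef'$, and $S$ and $P$ generate the category. Hence $m$ is invertible and $f\in\overline{\Ef}$.

\subsection{Varieties of algebras}
In a normal variety, $\Xc^*$ is the subvariety generated by $\Xc$. In many classical varieties only the two extreme cases of Theorem \ref{main}(a) can occur.

\begin{corollary}
Let $\Cc$ be a normal variety in which every non-zero morphism from the free algebra $F_1$ on one generator to a free algebra is injective. Then $(\Ef',\Mf^*)$ is a factorisation system if and only if $\Xc=\{0\}$ or $\Xc$ contains all free algebras.
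\end{corollary}

\begin{proof}
In these two cases $\Xc^*$ is $\{0\}$ or $\Cc$. Conversely, assume that $\Xc^*$ is a localisation and that a free algebra $F$ is not in $\Xc$. Being projective, $F$ is not in $\Xc^*$. So the surjection $\lambda_F$ has a non-zero kernel, and there is a non-zero $x\colon F_1\to F$ with $\lambda_F\circ x=0$. Then $L(x)$ is both zero and a monomorphism, whence $L(F_1)=0$. Every morphism from $F_1$ to an object of $\Xc$ is therefore zero, and $\Xc=\{0\}$.
\end{proof}

This applies to groups, to Lie algebras over a field, and to associative or commutative rings without unit.

The diagonals in Theorem \ref{main}(d) cannot be replaced by the morphisms $0\to B$. Let $\Cc$ be the variety of groups $G$ whose subgroup $T(G)$ generated by the squares is an elementary abelian $3$-group. Let $\Yc$ and $\Xc$ consist of the elementary abelian $3$-groups and $2$-groups, respectively. Then $T(G)=\{x\mid x^3=1\}$, so the torsion theory is hereditary and satisfies $(N)$. The kernel $K$ of any $C\to T(G)$ contains all cubes and satisfies $T(K)=K\cap T(C)$, so $I(K)\to I(C)$ is bijective. Hence $0\to T(G)\to G$ is an $(\Ef',\Mf^*)$-factorisation for every $G$. However, $\Xc^*=\Xc$, and $I$ does not preserve the equaliser of two distinct embeddings $\Zz/2\to S_3$. So $(\Ef',\Mf^*)$ is not a factorisation system.

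\subsection{Hausdorff semi-abelian algebras}
Let $\Tt$ be a finitary semi-abelian theory. By \cite{BJ}, it has a unique constant $0$ and terms $\alpha_1,\dots,\alpha_n,\theta$ with
\[
\alpha_i(x,x)=0,\qquad\theta(\alpha_1(x,y),\dots,\alpha_n(x,y),y)=x .
\]
The term $\mu(x,y,z)=\theta(\alpha_1(x,y),\dots,\alpha_n(x,y),z)$ then satisfies $\mu(x,y,y)=x$ and $\mu(x,x,z)=z$. The category $\Haus^{\Tt}$ of Hausdorff $\Tt$-algebras is homological, its regular epimorphisms are the open surjections, and the connected and the totally disconnected algebras form a torsion theory in it \cite{BC,BG}.

Everaert and Gran obtained the monotone-light factorisation system for Hausdorff groups from Arkhangel'skii's theorem \cite{Ark}. They asked whether it exists for every $\Tt$, and pointed out, after \cite{GJ}, that an analogue of that theorem was missing. We now supply one. The strategy, which is to cover the underlying space first and then pass to a free algebra, is the one used for groups. The argument is short because we need only total disconnectedness, and not dimension zero.

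\begin{proposition}\label{arkh}
Every topological $\Tt$-algebra $A$ is the image, under an open continuous homomorphism, of a topological $\Tt$-algebra in which clopen sets separate points.
\end{proposition}

\begin{proof}
Let $W$ be the disjoint union of the sets $A$ and $A\times A\times\mathbb{N}$. Declare the points of $A\times A\times\mathbb{N}$ isolated, and give $a\in A$ the basic neighbourhoods
\[
\{a\}\cup\big(\{a\}\times U\times\{l\mid l\geq k\}\big),
\]
where $k\in\mathbb{N}$ and $U$ is an open neighbourhood of $a$ in $A$. These neighbourhoods and the isolated points are clopen, so clopen sets separate the points of $W$. Define $\pi\colon W\to A$ by $\pi(a)=a$ and $\pi(a,x,l)=x$. This map is continuous. It is a quotient map, since if $\pi^{-1}(V)$ is open and $a\in V$, then $V$ contains one of the sets $U$ above.

Let $F(W)$ be the free $\Tt$-algebra on the set $W$, and let $\varepsilon\colon F(W)\to A$ extend $\pi$. Give $F(W)$ the initial topology for $\varepsilon$ and all the homomorphisms $F(c)\colon F(W)\to F(D)$. Here $c$ ranges over the continuous maps from $W$ to its finite subsets $D$, and $D$ and $F(D)$ are discrete. Then $F(W)$ is a topological algebra.

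Two distinct elements of $F(W)$ lie in $F(D)$ for some non-empty finite $D\subseteq W$. Since clopen sets separate the points of $W$, there is a continuous retraction $c\colon W\to D$, and $F(c)$ separates the two elements. So clopen sets separate the points of $F(W)$.

The insertion of generators $W\to F(W)$ is continuous, and its composite with $\varepsilon$ is $\pi$. Hence $\varepsilon$ is a quotient map. It is open by Mal'tsev's classical argument: if $O$ is open and $\varepsilon(x)=\varepsilon(u)$ with $u\in O$, then $\{y\mid\mu(y,x,u)\in O\}$ is a neighbourhood of $x$ contained in $\varepsilon^{-1}(\varepsilon(O))$.
\end{proof}

\begin{theorem}
For every semi-abelian theory $\Tt$, the reflection of $\Haus^{\Tt}$ onto the totally disconnected algebras induces a monotone-light factorisation system. The class $\Ef'$ consists of the open surjective homomorphisms with connected fibres, and $\Mf^*$ of the continuous homomorphisms with totally disconnected fibres.
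\end{theorem}

\begin{proof}
We first recall why an open surjection $p\colon E\to B$ is effective for descent. By \cite{JST}, a regular epimorphism $p$ in a regular category is effective for descent if every equivalence relation that is a discrete fibration over $\Eq(p)$ is a kernel pair. Let $R$ be such a relation on $C$, lying over $f\colon C\to E$. The composite of $R\to C\times_BC$ with $1\times f\colon C\times_BC\to C\times_BE$ is an isomorphism. So $R\to C\times_BC$ is a split monomorphism of Hausdorff spaces, and $R$ is a closed subspace of $C\times C$. The quotient map $C\to C/R$ is open, so $C/R$ is Hausdorff, and $R$ is the kernel pair of this map.

By Proposition \ref{arkh}, the totally disconnected algebras therefore cover $\Haus^{\Tt}$. By Corollary \ref{sharp}, $(\Ef',\Mf^*)=(\overline{\Ef},\overline{\Mf})$ is a factorisation system.

Finally, let $f$ be a morphism with kernel $K$. The fibre of $f$ through a point $a_0$ is a retract of $K^n$, by means of the maps $a\mapsto(\alpha_i(a,a_0))_i$ and $k\mapsto\theta(k,a_0)$. So the non-empty fibres are all connected, or all totally disconnected, exactly when $K$ is.
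\end{proof}

The situation is different in the semi-abelian category of compact Hausdorff groups. There $\Xc^*=\Xc$ is the category of profinite groups, and $I$ does not preserve the inclusion of $\Zz/2$ in the circle. By Theorem \ref{main}, $(\Ef',\Mf^*)$ is not a factorisation system.

\subsection{The hypotheses on the category}
Both examples below are many-sorted quasivarieties. We use the following criterion \cite{JT1}. A surjection $E\to B$ in a quasivariety $\Cc$ is effective for descent if, for every $A\to B$ in the ambient variety, $E\times_BA\in\Cc$ implies $A\in\Cc$.

\smallskip
\emph{A homological category in which $(c)$ does not imply $(a)$.} Let $\Cc$ be the category of homomorphisms $\varphi\colon G\to H$ of abelian groups with torsion-free kernel. It is regular and additive, hence homological. Every surjection is effective for descent. Indeed, in the situation of the criterion, a torsion element $x$ of $\Ker(\varphi_A)$ has image $0$ in $B$. So $(0,x)$ is a torsion element of the corresponding kernel in $E\times_BA$, and $x=0$.

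Let $\Yc$ consist of the objects for which $G$ is a torsion group, and $\Xc$ of those with $H=0$. This is a torsion theory, and $I$ sends $G\to H$ to $G/tG\to 0$, where $tG$ is the torsion subgroup. An object with $G$ torsion-free is almost torsion-free, since the equalisers in the definition are then bijective on the first component. Every object is a quotient of such an object, so (b) and (c) hold. But $\Xc^*=\Xc$, and $I$ does not preserve the kernel of the canonical surjection $(\Zz\to\Zz/2)\to(1\colon\Zz/2\to\Zz/2)$. So (a) fails.

\smallskip
\emph{A normal category in which $(c)$ does not imply $(b)$.} An object of $\Cc$ consists of abelian groups $G$ and $H$, a pointed set $M$, and pointed maps $\pi\colon M\to G$, $\varphi\colon M\to H$ and $\sigma\colon M\to M$, such that
\[
\sigma^2=1,\qquad\pi\circ\sigma=\pi,\qquad(\pi,\varphi)\colon M\to G\times H\ \text{is injective}.
\]
A morphism with zero kernel is injective on $G$ and $H$, hence on $M$. Since any regular epimorphism factors through the cokernel of its kernel by a morphism with zero kernel, $\Cc$ is normal. Every surjection is effective for descent. Indeed, in the situation of the criterion, two elements of $M_A$ with the same image under $(\pi,\varphi)$ have the same image in $M_B$. So they lift to two elements of $E\times_BA$ with the same image under $(\pi,\varphi)$, and are equal.

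The conditions $G=0$ and $H=0$ define a torsion theory $(\Yc,\Xc)$, with $I(G,H,M)=(G,0,\pi(M))$. The morphisms that are bijective on $G$ and surjective on $M$ form a pullback-stable subclass of $\Ef$, so they are in $\Ef'$.

Given an object $B$, let $O$ be its set of non-zero $\sigma$-orbits. Define $E$ by keeping $H$, $M$, $\varphi$ and $\sigma$, and replacing $\pi$ by
\[
M\to G\oplus\Zz^{(O)},\qquad m\mapsto(\pi(m),[m]),
\]
where $[m]$ is the basis element given by the orbit of $m$, and $[0]=0$. The projection $E\to B$ is surjective, and the non-empty fibres of $\pi_E$ are the $\sigma$-orbits. Let $f\colon A\to E$ be a morphism, with $\Ef$-part $e\colon A\to I(A)\times_{I(E)}E$. Then $e$ is bijective on $G$. It is surjective on $M$, because an element $(\pi(m),n)$ of the pullback has $n=f(m)$ or $n=f(\sigma(m))$. So $e\in\Ef'$, and (c) holds by Proposition \ref{descent}.

Now let $C$ be the free object on one element $s$ of sort $M$, so that $M_C=\{0,s,\sigma(s)\}$ and $\pi(s)\neq0$. Let $E$ be any object having an element $m$ with $\sigma(m)\neq m$. The two morphisms $C\to E$ sending $s$ to $m$ and to $\sigma(m)$ are coequalised by $\eta_E$. Their equaliser has $M=\{0\}$, so it is not in $\Ef$. Thus $\sigma=1$ in every almost torsion-free object, and in every regular quotient of one. In particular $C$ is not such a quotient, and (b) fails.

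So for normal categories that are neither exact nor Mal'tsev, condition (b) is sufficient but not necessary. We do not know whether (d) and $(N)$ together imply (c) in that generality.

\end{document}
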